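\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\CC}{2^{\aleph_0}}
\DeclareMathOperator{\sib}{sib}

\title{Equimorphy of Chains -- A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two chains are \emph{siblings} if they are mutually embeddable. Laflamme,
Pouzet and Woodrow proved that, up to isomorphism, a chain has one sibling or
infinitely many, and they characterized the chains with fewer than continuum
many. We give a short proof of these results, using nothing deeper than
Cantor's normal form. It rests on a single condensation: either a chain has at
least continuum many siblings, or its number of siblings is a product of
explicit factors, one for each end of each condensation class.
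\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Mutually embeddable structures are called \emph{equimorphic}, or
\emph{siblings}, and $\sib(C)$ denotes the number of isomorphism types of
siblings of $C$. For a chain, that is a linear order, this number may be $1$,
as it is for an ordinal, or infinite, as it is for $\BQ$. Laflamme, Pouzet and
Woodrow \cite{LPW} proved that nothing else can happen. They derived this from
two structure theorems for chains with $\sib(C)<\CC$, which also settle
Thomass\'e's conjecture for chains: a countable chain has $1$, $\aleph_0$ or
$\CC$ siblings.

Their proof is the only one we know; later work such as \cite{A} quotes the
result. It treats scattered and non-scattered chains separately. The scattered
case uses two inductions on Hausdorff rank, Jullien's normal form and well
quasi ordering theorem for surordinals \cite{J}, Higman's theorem \cite{H}, and
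an analysis of minimal decompositions into indecomposable chains.

In this paper we prove the dichotomy and both structure theorems without these
tools. We put two points in the same \emph{block} when the interval between
them is a finite sum of ordinals and reverse ordinals. The key fact is that in
any chain, scattered or not, the blocks can be replaced by arbitrary siblings
and remain the blocks. It follows that a self-embedding which moves a block
yields continuum many siblings, and that in the absence of such an embedding
$\sib$ is multiplicative over the blocks. For a single block, only its two ends
matter.

The choice of this condensation and the resulting product formula are our
contribution. Several devices are adapted from \cite{LPW}: minimal
decompositions (Proposition 2.1 there), substitution of siblings into
condensation classes (Lemma 4.3), insertion of chains between $x$ and $f(x)$
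(Lemma 4.4), and coding by finite intervals or by sequences of ordinals (the
proofs of Propositions 3.2 and 3.4). No result of \cite{LPW} is assumed.

Our notation is standard, see \cite{R}. We write $A\le B$, $A\equiv B$ and
$A\cong B$ for embeddability, equimorphy and isomorphism, and $A^*$ for the
reverse of $A$. The \emph{dual} of a statement is obtained by reversing all
chains. The product $A\cdot B$ is the sum of $B$ copies of $A$, and
$\sum^*_{n}T_n=\cdots+T_1+T_0$. Intervals are convex subsets. A chain
\emph{begins with} $A$ if it has an initial segment isomorphic to $A$. It is
\emph{scattered} if it does not embed $\BQ$, and it is a \emph{surordinal} (a
notion of Slater and Jullien) if each final segment $[x,\rightarrow)$ is well
ordered. We identify well ordered chains with ordinals. Besides Cantor's normal
form, we use that the ordinals below $\omega^\alpha$ are closed under addition,
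that $\delta+\omega^\alpha=\omega^\alpha$ for $\delta<\omega^\alpha$, and that
every non-empty final segment of $\omega^\alpha$ has type $\omega^\alpha$.

\section{Finite and infinite sums of ordinals and reverse ordinals}
\label{sec:ord}

Call a chain \emph{plain} if it is a finite sum of ordinals and reverse
ordinals. Subchains and finite sums of plain chains are plain. For ordinals
$\alpha\ge1$ put
\[
 \Lambda_\alpha=\omega^\alpha\cdot\omega^*=\cdots+\omega^\alpha+\omega^\alpha,
 \qquad\text{and let}\quad \Lambda=\Lambda_1 .
\]
The chain $\Lambda_\alpha$ is a surordinal without endpoints, it does not embed
$\omega^{\alpha+1}$, and each of its non-empty initial segments begins with
$\Lambda_\alpha$.

The first lemma is an analogue of \cite[Proposition 3.3]{LPW}, and may be
folklore.

\begin{lemma}\label{lem:plain}
A chain $C$ is plain if and only if it embeds neither $\Lambda$ nor
$\Lambda^*$.
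\end{lemma}

\begin{proof}
Every non-empty initial segment of $\Lambda$ embeds both $\omega$ and
$\omega^*$, so $\Lambda$ and $\Lambda^*$ are not plain.

Suppose that $C$ embeds neither, and let $J$ be the initial segment of those
$x$ for which $(\leftarrow,x]$ is plain. If $J$ is not plain, then it has no
greatest element and none of its non-empty final segments is well ordered. We
can then choose copies of $\omega^*$ in $J$, each above the last, and get
$\Lambda^*\le C$. So $J$ is plain. If $J\ne C$, then no non-empty initial
segment of $C\setminus J$ is plain. Thus $C\setminus J$ has no least element,
and we can choose copies of $\omega$ in it, each below the last, and get
$\Lambda\le C$. Hence $C=J$.
\end{proof}

The chains $\Lambda_\alpha$ are the first examples with many siblings; compare
\cite[Example 2.2]{LPW}.

\begin{lemma}\label{lem:lambda}
We have $\Lambda_\alpha+\sigma\equiv\Lambda_\alpha$ for every
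$\sigma<\omega^{\alpha+1}$. Every sibling of $\Lambda_\alpha$ is isomorphic to
$\Lambda_\alpha+\delta$ for exactly one $\delta<\omega^\alpha$.
\end{lemma}

\begin{proof}
The first claim holds because
$\Lambda_\alpha+\omega^\alpha\cdot k\cong\Lambda_\alpha$ for finite $k$.

A sibling may be taken to be a subchain $\sum^*_n\gamma_n$ of
$\Lambda_\alpha$, with $\gamma_n\le\omega^\alpha$. A copy of $\Lambda_\alpha$
in it is coinitial, since each $[x,\rightarrow)$ is well ordered. So for every
$N$ the sum $\sum^*_{n\ge N}\gamma_n$ contains a copy of $\omega^\alpha$. This
copy has a least element, so it meets only finitely many terms, and one of
these must equal $\omega^\alpha$. Thus infinitely many $\gamma_n$ equal
$\omega^\alpha$. Each smaller term is absorbed by the nearest $\omega^\alpha$
on its right, if there is one, and the remaining terms add up to some
$\delta<\omega^\alpha$.

Finally, for all small enough $x$ the final segment $[x,\rightarrow)$ of
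$\Lambda_\alpha+\delta$ has type $\omega^\alpha\cdot k+\delta$ with $k$ finite.
This determines $\delta$.
\end{proof}

Call the chains $\omega^\alpha$, $\Lambda_\alpha$ and their reverses
\emph{basic}. Call a sequence of chains \emph{recurrent} if each term embeds in
infinitely many terms. The next lemma is an easy case of a device of Jullien
\cite{J} and Laver \cite{L}.

\begin{lemma}\label{lem:rec}
Let $(T_n)_{n<\omega}$ and $(U_n)_{n<\omega}$ be sequences of chains.
\begin{enumerate}
\item If each $U_n$ embeds in $T_m$ for infinitely many $m$, then
$\sum_nU_n\le\sum_{m\ge N}T_m$ for every $N$, and likewise for $\sum^*$.
\item If all $T_n$ are basic, then $(T_n)_{n\ge p}$ is recurrent for some $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), embed $U_0,U_1,\dots$ in terms of increasing index. If (2) fails, then
infinitely many terms each embed in only finitely many terms. Infinitely many
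of these belong to the same one of the four families of basic chains. But among
those, one with least $\alpha$ embeds in all the others.
\end{proof}

\section{Structure Results}\label{sec:struc}

Our main goal is the following \cite[Theorem 3.1 and Corollary 3.6]{LPW}.

\begin{theorem}\label{thm:main}
The number of siblings of a chain is either $1$ or infinite. For a countable
chain it is $1$, $\aleph_0$ or $\CC$.
\end{theorem}

Declare two points of a chain $C$ equivalent if the closed interval between
them is plain. The equivalence classes are intervals, which we call the
\emph{blocks} of $C$. A chain with a single block is \emph{locally plain};
every block is such a chain. A self-embedding \emph{preserves} a subset if it
maps that subset into itself.

\begin{proposition}\label{prop:product}
Let $K_i$, $i\in D$, be the blocks of a chain $C$.
\begin{enumerate}
\item If some self-embedding of $C$ fails to preserve some block, then $D$ is
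infinite and $\sib(C)\ge\CC$.
\item Otherwise $\sib(C)=\prod_{i\in D}\sib(K_i)$.
\end{enumerate}
\end{proposition}

Now let $K$ be locally plain. It begins with $\Lambda_\alpha$ for at most one
$\alpha$, since any two such initial segments are equimorphic. Say that $K$ is
\emph{tame on the left} if it begins with some $\Lambda_\alpha$ or does not
embed $\Lambda$, and that $K$ is \emph{tame} if both $K$ and $K^*$ are tame on
the left. Put
\[
 \ell(K)=\begin{cases}
 |\omega^\alpha| & \text{if $K$ begins with $\Lambda_\alpha$ but not with
                    $\Lambda_\alpha+\omega^{\alpha+1}$,}\\
 1 & \text{if there is no such $\alpha\ge 1$,}
 \end{cases}
\]
and $r(K)=\ell(K^*)$. Each of these numbers is $1$ or infinite.

\begin{proposition}\label{prop:block}
Let $K$ be locally plain.
\begin{enumerate}
\item If $K$ is not tame, then $\sib(K)\ge\CC$.
\item If $K$ is tame, then $\sib(K)=\ell(K)\cdot r(K)$.
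\end{enumerate}
\end{proposition}

For instance $\Lambda+\omega$ has $\aleph_0$ siblings, while $\Lambda+\omega^2$
has only one. The dichotomy follows at once.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the two propositions, either $\sib(C)\ge\CC$, or
\[
 \sib(C)=\prod_{i\in D}\ell(K_i)\cdot r(K_i),
\]
a product in which every factor is $1$ or infinite. If $C$ is countable, then
every factor is $1$ or $\aleph_0$, so the product is $1$, $\aleph_0$ or at
least $\CC$; and a countable chain has at most $\CC$ siblings.
\end{proof}

The same two propositions give the structure theorems
\cite[Theorems 3.5 and 3.8]{LPW}. In both, summands are non-empty, and $\kappa$
is necessarily $1$ or infinite by Theorem \ref{thm:main}.

\begin{theorem}\label{thm:scattered}
For a chain $C$ and a cardinal $\kappa<\CC$, these conditions are equivalent:
\begin{enumerate}
\item $C$ is scattered and $\sib(C)=\kappa$.
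\item $C$ is a finite sum of surordinals and reverse surordinals, and
$\max_{j<m}\sib(D_j)=\kappa$ for any shortest such sum $C=\sum_{j<m}D_j$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:general}
For a chain $C$ and a cardinal $\kappa<\CC$, these conditions are equivalent:
\begin{enumerate}
\item $\sib(C)=\kappa$.
\item $C$ is a sum $\sum_{i\in D}C_i$ of scattered chains over a dense chain
$D$, possibly a singleton, such that every self-embedding of $C$ preserves
every $C_i$, only finitely many $C_i$ have more than one sibling, and
$\max_{i\in D}\sib(C_i)=\kappa$.
\end{enumerate}
\end{theorem}

\section{Proofs}\label{sec:proofs}

We first prove the two propositions, which completes the proof of Theorem
\ref{thm:main}, and then deduce Theorems \ref{thm:scattered} and
\ref{thm:general}.

By Lemma \ref{lem:plain}, and because $\Lambda$ has no endpoints and embeds in
each of its non-empty initial segments, a non-empty chain is locally plain
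exactly when it embeds neither $1+\Lambda$ nor $\Lambda^*+1$. So siblings of
locally plain chains are locally plain, and
\begin{equation}\label{eq:ends}
 \text{in a locally plain chain, copies of $\Lambda$ are coinitial and copies
 of $\Lambda^*$ are cofinal.}
\end{equation}

\begin{lemma}\label{lem:subst}
If $K_i$, $i\in D$, are the blocks of a chain and $K_i'\equiv K_i$ for all $i$,
then the $K'_i$ are the blocks of $\sum_{i\in D}K'_i$.
\end{lemma}

\begin{proof}
Consider any sum $\sum_{i\in D}K_i$ of locally plain chains, and points
$x\in K_i$, $y\in K_j$ with $i<j$. We claim that
\[
 \Lambda\le[x,y]\iff\Lambda\le\sum_{i<k\le j}K_k,
 \qquad
 \Lambda^*\le[x,y]\iff\Lambda^*\le\sum_{i\le k<j}K_k .
\]
By \eqref{eq:ends}, a copy of $\Lambda$ in $[x,y]$ cannot meet $K_i$.
Conversely, a copy of $\Lambda$ in $\sum_{i<k\le j}K_k$ either meets some $K_k$
with $k<j$ or is coinitial in $K_j$. Either way it has a non-empty initial
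segment below $y$, so $\Lambda\le[x,y]$. The second equivalence is dual.

By Lemma \ref{lem:plain}, the summands are therefore the blocks exactly when,
for all $i<j$, one of the two right-hand conditions holds. These conditions are
unchanged when the summands are replaced by siblings.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:product}]
(1) Let $f$ be a self-embedding with $x$ and $f(x)$ in different blocks.
Reversing $C$ if necessary, we may assume that $\Lambda$ embeds between $x$ and
$f(x)$. Let $I_n$ be the interval between $f^n(x)$, included, and $f^{n+1}(x)$,
excluded. Then $\Lambda\le I_0\le I_1\le\cdots$, so the points $f^n(x)$ lie in
distinct blocks. The union of the $I_n$ is an interval of $C$, equal to
$\sum_nI_n$ or to $\sum^*_nI_n$.

Replace each $I_n$ by $I_n+\Lambda+\Lambda$. By Lemma \ref{lem:rec}(1) the
result is a sibling $C'$ of $C$. Let $B_n$ be the first of the two new copies
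of $\Lambda$. An interval joining a point of $B_n$ to a point outside $B_n$
contains a non-empty initial segment of one of the two copies, so it is not
plain. Hence $B_n$ is a block of $C'$.

Given $s:\omega\to\{1,2\}$, form $C_s$ from $C'$ by replacing each $B_n$ with
$\Lambda+s(n)$, and every other block equimorphic to $\Lambda$ with $\Lambda$
itself. Then $C_s\equiv C$. By Lemmas \ref{lem:lambda} and \ref{lem:subst}, the
blocks of $C_s$ of type $\Lambda+1$ or $\Lambda+2$ are exactly those that
replaced the $B_n$. Reading them in order recovers $s$. So the $C_s$ are
pairwise non-isomorphic.

(2) Choosing a sibling $K'_i$ of each $K_i$ gives a sibling $\sum_iK'_i$ of
$C$. Every sibling arises in this way. Indeed, we may take it to be a subchain
$C'\subseteq C$ containing the range of a self-embedding $f$, and then
$f(K_i)\subseteq C'\cap K_i\subseteq K_i$.

Suppose that two choices give isomorphic sums $\sum_iK'_i\cong\sum_iK''_i$. By
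Lemma \ref{lem:subst} there is an automorphism $\pi$ of $D$ with
$K'_i\cong K''_{\pi(i)}$ for all $i$. Then $K_i\le K_{\pi(i)}$ for all $i$, and
these embeddings combine into a self-embedding of $C$. It preserves the blocks,
so $\pi$ is the identity and $K'_i\cong K''_i$ for all $i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:block}(1)]
By duality we may assume that $K$ embeds $\Lambda$ but begins with no
$\Lambda_\alpha$. By \eqref{eq:ends}, $K$ has a coinitial sequence
$x_0>x_1>\cdots$, and each interval $[x_{n+1},x_n)$ is plain. By Cantor's
normal form and Lemma \ref{lem:rec}(2), we can write
\[
 K=A+B,\qquad A=\textstyle\sum^*_nT_n,
\]
where $(T_n)$ is a recurrent sequence of chains of the form $\omega^\alpha$ or
$(\omega^\alpha)^*$. Some $T_n$ is an infinite ordinal, since otherwise $A$
would be a reverse ordinal, whereas $\Lambda\le A$.

For each $s:\omega\to\{1,2\}$ we shall define $A_s\equiv A$ so that
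$A_s+B\cong A_t+B$ only if $s$ and $t$ have a common tail, meaning that for
some $p,q$ we have $s(p+n)=t(q+n)$ for all $n$. Each $s$ has a common tail with
only countably many $t$, so this gives $\CC$ siblings of $K$.

\smallskip\noindent
\emph{Case 1: some $T_n$ is an infinite reverse ordinal.} By recurrence, each
of $\omega$ and $\omega^*$ embeds in infinitely many terms. Let $V_0,V_1,\dots$
list the infinite terms, and put
\[
 A_s=\textstyle\sum^*_n\bigl(V_n+\omega+s(n)+\omega^*\bigr).
\]
Lemma \ref{lem:rec}(1) gives $A_s\equiv A$. Each inserted chain $s(n)$ is a
maximal finite interval of $A_s+B$. No other point of $A_s$ lies in a maximal
finite interval, because it lies in an interval of type $\omega$ or $\omega^*$.
An isomorphism $A_s+B\to A_t+B$ therefore maps some inserted chain $s(p)$ onto
some $t(q)$, and matches in order the inserted chains to their left. Thus $s$
and $t$ have a common tail.

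\smallskip\noindent
\emph{Case 2: every $T_n$ is an ordinal $\omega^{\alpha_n}$.} If the $\alpha_n$
had a maximum $\alpha$, then $\alpha\ge1$ would occur infinitely often by
recurrence. The terms $\omega^\alpha$ would absorb the smaller terms on their
left, and $K$ would begin with $\Lambda_\alpha$. So we can choose
$\beta_0<\beta_1<\cdots$ cofinal among the $\alpha_n$. Put
\[
 A_s=\textstyle\sum^*_n\omega^{\beta_n}\cdot s(n).
\]
Again Lemma \ref{lem:rec}(1) gives $A_s\equiv A$. If $y$ lies in the $k$th
summand and $m>k$, then for all small enough $x$ the coefficient of
$\omega^{\beta_m}$ in the Cantor normal form of $[x,y)$ is $s(m)$. An
isomorphism $A_s+B\to A_t+B$ sends some $y\in A_s$ into $A_t$, and so
$s(m)=t(m)$ for all large $m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:block}(2)]
If $\Lambda\le K$, let $L$ be an initial segment of type $\Lambda_\alpha$;
otherwise let $L$ be empty. Define a final segment $R$ dually. By shrinking
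them we may take $L$ and $R$ disjoint. The interval $S$ between them is plain,
by \eqref{eq:ends} and Lemma \ref{lem:plain}. Thus
\begin{equation}\label{eq:dec}
 K=L+S+R,\qquad S=S_1+\dots+S_m,
\end{equation}
where each $S_i$ is an ordinal $\lambda_i$ or a reverse ordinal $\lambda_i^*$,
possibly empty. Now vary this decomposition, keeping $m$, the direction of each
$S_i$, and the equimorphy types of $L$ and $R$. Choose it with
$(\lambda_1,\dots,\lambda_m)$ lexicographically least.

\smallskip\noindent
\emph{Upper bound.} Let $K'\subseteq K$ contain the range of a self-embedding
$f$. For $X$ among $L,S_1,\dots,S_m,R$, put $X'=X\cap K'$ and $X''=f^{-1}(X)$.
Then $X''\le X'\le X$ and
\[
 K=L''+S''_1+\dots+S''_m+R''.
\]
If $L$ is non-empty, then $f(L)$ is coinitial by \eqref{eq:ends}. So $L''$ is a
non-empty initial segment of $K$, and
$\Lambda_\alpha\le L''\le L\equiv\Lambda_\alpha$. In all cases, then,
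$L''\equiv L$, and dually $R''\equiv R$. Minimality now gives $S''_i\cong S_i$
for all $i$. Hence $S_i'\cong S_i$ for all $i$, and
\[
 K'\cong L'+S+R'\qquad\text{with } L'\equiv L,\quad R'\equiv R .
\]

If $L$ is non-empty, then $L'\cong\Lambda_\alpha+\delta$ for some
$\delta<\omega^\alpha$ by Lemma \ref{lem:lambda}, which leaves
$|\omega^\alpha|$ choices. Suppose moreover that $K$ begins with
$\Lambda_\alpha+\omega^{\alpha+1}$. As $L$ does not embed $\omega^{\alpha+1}$,
it is a proper initial segment of this sum, and what remains of the sum has
type $\omega^{\alpha+1}$. This remainder does not meet $R$, which does not
embed $\omega+1$. So $S$ begins with $\omega^{\alpha+1}$, whence
$\delta+S\cong S$ and we may take $\delta=0$. Together with the dual argument
for $R'$, this shows that $\sib(K)\le\ell(K)\cdot r(K)$.

\smallskip\noindent
\emph{Lower bound.} Since $\ell(K)\cdot r(K)=\max\{\ell(K),r(K)\}$, by duality
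it suffices to prove $\sib(K)\ge\ell(K)$ when $\ell(K)=|\omega^\alpha|>1$.
Write $K=\Lambda_\alpha+\sigma+B$, where $\sigma$ is the largest well ordered
initial segment of what follows $\Lambda_\alpha$. Then
$\sigma<\omega^{\alpha+1}$, and $B$ is empty or has no least element. By Lemma
\ref{lem:lambda}, $\Lambda_\alpha+\delta+B$ is a sibling of $K$ for each
$\delta<\omega^\alpha$. Its largest surordinal initial segment is
$\Lambda_\alpha+\delta$, which determines $\delta$ by the same lemma.
\end{proof}

The proof of Theorem \ref{thm:main} is now complete. We turn to the structure
theorems.

\begin{proof}[Proof of Theorem \ref{thm:scattered}]
Suppose first that $C=\sum_{j<m}D_j$ is a shortest sum of surordinals and
reverse surordinals. We claim that $\sib(C)$ and $\max_j\sib(D_j)$ are either
equal or both at least $\CC$.

Each $D_j$ is locally plain, so there are finitely many blocks, each a sum of
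consecutive $D_j$. By Proposition \ref{prop:product}, $\sib(C)$ is the product
of $\sib(K)$ over the blocks $K$. Let $K$ be a block and $D_j$ its first
summand. By \eqref{eq:ends} the other summands of $K$ do not embed $\Lambda$,
so they are tame on the left with $\ell=1$. Also $D_j$ embeds $\Lambda$, or
begins with $\Lambda_\alpha$, exactly when $K$ does.

The same holds for beginning with $E=\Lambda_\alpha+\omega^{\alpha+1}$.
Otherwise $D_j$ is a proper initial segment of $E$, and $D_{j+1}$ either lies
within the remainder $\omega^{\alpha+1}$ or begins with it. In the latter case
$D_{j+1}$ is not a reverse surordinal, so it is a surordinal with a least
element. In both cases $D_{j+1}$ is well ordered. Then $D_j+D_{j+1}$ is a
surordinal, contrary to the choice of $m$.

Thus $K$ is tame on the left exactly when $D_j$ is, and $\ell(K)=\ell(D_j)$.
The dual holds for the last summand of $K$. If some $D_j$ is not tame, then
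some block is not tame, and both numbers are at least $\CC$ by Proposition
\ref{prop:block}. Otherwise that proposition gives
\[
 \sib(C)=\prod_{j<m}\ell(D_j)\cdot r(D_j)=\prod_{j<m}\sib(D_j)
 =\max_{j<m}\sib(D_j).
\]
This proves the claim. Since a finite sum of surordinals and reverse
surordinals is scattered, (2) implies (1).

Assume (1). By Propositions \ref{prop:product} and \ref{prop:block}, every
self-embedding preserves the blocks and every block is tame. A tame block is a
plain chain, possibly preceded by some $\Lambda_\alpha$ and possibly followed
by some $\Lambda_\beta^*$, as we saw in obtaining \eqref{eq:dec}. So it is a
finite sum of basic chains, and these are surordinals or reverse surordinals.
In view of the claim, it remains to show that there are finitely many blocks.

The chain of blocks is scattered. If it is infinite, then it has an interval of
type $\omega$ or $\omega^*$; otherwise its maximal finite intervals would
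partition it and form an infinite dense chain. By duality, assume that the type
is $\omega$. The union of the blocks in this interval is a sum $\sum_nT_n$ of
basic chains. By Lemma \ref{lem:rec} there is $p$ such that $\sum_{n\ge p}T_n$
embeds in $\sum_{n\ge N}T_n$ for every $N$. For large $N$, such an embedding,
extended by the identity on the rest of $C$, moves $T_p$ out of its block. This
is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Consider any sum $C=\sum_{i\in D}C_i$ with $D$ dense. An interval joining two
different summands embeds $\BQ$, so the blocks of $C$ are just the blocks of
the various $C_i$. Suppose that every self-embedding of $C$ preserves the
blocks. Then so does every self-embedding of $C_i$, as it extends by the
identity to $C$, and Proposition \ref{prop:product} gives
\begin{equation}\label{eq:prod}
 \sib(C)=\prod_{i\in D}\sib(C_i).
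\end{equation}
Each factor is $1$ or infinite. So the product equals $\kappa<\CC$ exactly when
all but finitely many factors are $1$ and the largest is $\kappa$.

Assume (1), and let the $C_i$ be the classes of the relation ``the interval
between $x$ and $y$ is scattered''. Each class is scattered, since a copy of
$\BQ$ contains a bounded copy of $\BQ$. No two classes are adjacent, since
their union would be scattered; so $D$ is dense. By Proposition
\ref{prop:product}, self-embeddings of $C$ preserve the blocks, and hence the
$C_i$. Now \eqref{eq:prod} gives (2).

Assume (2). A self-embedding of $C$ restricts to a self-embedding of each
$C_i$, which preserves the blocks because $\sib(C_i)<\CC$. So \eqref{eq:prod}
applies and gives (1).
\end{proof}

\section{Conclusion}\label{sec:conc}

Propositions \ref{prop:product} and \ref{prop:block} compute $\sib(C)$ exactly,
even above the continuum, whenever all blocks are tame and preserved by all
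self-embeddings. In the remaining cases they give only the bound $\CC$, which
is all that the theorems require. Exact values for all surordinals are given in
\cite[Proposition 3.4]{LPW}, and it would be interesting to have a formula when
blocks can move.

The dichotomy itself does not extend to all relational structures. Abdi,
Laflamme, Tateno and Woodrow \cite{ALTW} constructed locally finite trees with
any prescribed finite number of siblings, and adapted the construction to
partial orders. It does hold for direct sums of chains \cite{A}, and one may
ask for which other classes of partial orders a condensation with the property
of Lemma \ref{lem:subst} exists.

\end{document}
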